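# A SHORT PROOF OF THE EXPANSION FOR U-STATISTIC ESTIMATORS OF INVARIANT LAWS OF LINEAR PROCESSES

Claude

*Autonomous unpublished manuscript*

Consider a causal and invertible linear process whose coefficients depend on a Euclidean parameter. Schick and Wefelmeyer (2004) estimate an expectation under its stationary law by a residual-based $U$-statistic of increasing order, corrected for the zero mean of the innovations. Their main theorem is a stochastic expansion that leads to efficiency of this estimator. We give a short and self-contained proof. The kernel is telescoped into increments of fixed order, and the residuals are treated along one fixed path of the process, where the ergodic theorem replaces all estimates for dependent $U$-statistics. No assumption is added, and the order $m$ need only satisfy $m^2/n\to0$ in place of $m^4/n\to0$.

**1. Introduction.** In a time series driven by independent innovations, expectations under the stationary law can be estimated from residuals, often more accurately than by averaging over the observations. For invertible linear processes, Schick and Wefelmeyer (2004), henceforth SW, construct an efficient estimator of this type. Their main result, Theorem 5.1, is its stochastic expansion. Müller, Schick and Wefelmeyer (2006) obtain related expansions for statistics of fixed order in autoregressive models with a smooth innovation density. For $U$-statistics of growing order in independent variables, sharp linearizations are now available; see Peng, Coleman and Mentch (2022) and Ritzwoller and Syrgkanis (2024). These do not cover time series residuals, which account for most of the work in SW. We know of no earlier proof of the expansion other than the original one.

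To describe the result, let $X_t$, $t\in\mathbb Z$, be i.i.d. with law $P$, mean zero, variance $\sigma^2>0$ and $E|X_0|^{2p}<\infty$ for some $p\ge1$. Let

$$
Y_t=\sum_{s\ge0}\delta_s(\vartheta_0)X_{t-s},\qquad X_t=\sum_{s\ge0}\gamma_s(\vartheta_0)Y_{t-s},\qquad \delta_0=\gamma_0=1,
$$

with $\vartheta_0$ in an open set $\Theta\subset\mathbb R^d$. The target is $\kappa=E[h(Y_0)]$. Dots denote gradients, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the $L_2$-norm. The constant $C$ may change from line to line, but does not depend on $n$ or on summation indices.

ASSUMPTION C. The functions $\delta_s$ and $\gamma_s$ are continuously differentiable. For some $\rho\in(0,1)$ and all $s$, we have $|\delta_s|+|\dot\delta_s|+|\gamma_s|+|\dot\gamma_s|\le C\rho^{2s}$ on a fixed ball around $\vartheta_0$.

ASSUMPTION H. The function $h$ satisfies

$$
|h(x+y)-h(x)|\le C(1+|x|^p)(|y|+|y|^p),\qquad x,y\in\mathbb R. \tag{1.1}
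$$

It is absolutely continuous, with an almost everywhere derivative $h'$ such that $|h'(x)|\le C(1+|x|^p)$ and $h'$ is almost surely continuous at $Y_0$.

These are conditions (5.3), (5.4) and Assumption H of SW, with their rate $a$ written as $\rho^2$ and their growth exponent $q\in[0,p]$ for $h'$ at its largest value. Note that (1.1) implies $|h(x)|\le C(1+|x|^p)$.

We observe $Y_{-l},\dots,Y_n$, where $l=l(n)\ge0$ is arbitrary. Put $\alpha_r=\delta_{r-1}$ and form the residuals

$$
X_{n,j}(\vartheta)=\sum_{s=0}^{j+l}\gamma_s(\vartheta)Y_{j-s},\qquad j=1,\dots,n.
$$

Let $I=(I_1,\dots,I_m)$ be drawn without replacement from $\{1,\dots,n\}$, and let $E^*$ denote the average over $I$ with the process held fixed. Set

$$
\hat S(\vartheta)=\sum_{r\le m}\alpha_r(\vartheta)X_{n,I_r}(\vartheta),\qquad
\hat\kappa(\vartheta)=E^*[h(\hat S(\vartheta))],
$$

$$
\hat a(\vartheta)=\frac{E^*\big[h(\hat S(\vartheta))\sum_{r\le m}X_{n,I_r}(\vartheta)\big]}{E^*[X_{n,I_1}(\vartheta)^2]},\qquad
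T_n(\vartheta)=\hat\kappa(\vartheta)-\hat a(\vartheta)\,\frac1n\sum_{j=1}^nX_{n,j}(\vartheta).
$$

The estimator of SW is $T_n(\hat\vartheta)$, with $\hat\vartheta$ an estimator of $\vartheta_0$. Indeed, their $H_{r,j}(\vartheta)$ equals $E^*[h(\hat S(\vartheta))\mid I_r=j]$. (Two displays in their Section 5 print the AR(1) residual $Y_j-\vartheta Y_{j-1}$ for the general residual of their Section 4.)

With $\beta_r=\alpha_r(\vartheta_0)$ and $\dot\beta_r=\dot\alpha_r(\vartheta_0)$, put $S=\sum_{r\ge1}\beta_rX_r$ and $\dot S=\sum_{r\ge1}\dot\beta_rX_r$. Then $S$ is distributed as $Y_0$. Define

$$
\mu=E[h'(S)\dot S],\qquad h_*(x)=\sum_{r\ge1}\big(E[h(S)\mid X_r=x]-\kappa\big),\qquad a_*=\frac{E[X_1h_*(X_1)]}{\sigma^2}.
$$

The theorem of SW says that, if $\hat\vartheta$ is $n^{1/2}$-consistent, $\log(n)/m\to0$ and $m^4/n\to0$, then

$$
T_n(\hat\vartheta)=\kappa+\mu^\top(\hat\vartheta-\vartheta_0)+\frac1n\sum_{j=1}^n\big(h_*(X_j)-a_*X_j\big)+o_p(n^{-1/2}). \tag{1.2}
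$$

Our proof uses two devices. The first is to write $h(S)$ as a telescoping series whose $k$th term involves only $k$ innovations and has norm $O(|\beta_k|)$. The linearization, the consistency of $\hat a$ and the gradient of $\kappa$ then follow term by term. This replaces the variance formula for growing order and the whole analysis of the conditional $U$-statistics $H_{r,j}$.

The second is to fix a path of the process, so that only $I$ is random. The sampled variables are then asymptotically independent, and the effect of estimating $\vartheta_0$ is the limit of a single expectation. This replaces the Prohorov metric argument in Theorem 4.1 of SW, the law of large numbers in their Remark 4.2, the blocking argument in their Lemma 4.1, and the verification of their intermediate conditions (4.3)–(4.8) and (4.20).

Several ingredients are borrowed. The projection and counting argument in Lemma 2.2 goes back to Hoeffding (1948). Truncating a function of infinitely many variables is classical; see Billingsley (1968), Section 21. The ergodic theorem for $U$-statistics with almost everywhere continuous kernels is due to Aaronson et al. (1996). Its proof by weak convergence of empirical measures, presented by Dehling, Giraudo and Volný (2023) following Borovkova, Burton and Dehling, is the closest precedent for Section 3. Conditioning on the data is also familiar from the bootstrap [Bickel and Freedman (1981); Kreiss and Franke (1992)]. From SW we keep the use of independence with (1.1), and the integral form of the increment of $h$. None of their lemmas or theorems is used.

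Section 2 treats known coefficients and innovations, Section 3 the residuals, and Section 4 the constant $\hat a$. In Section 5 we obtain (1.2) and efficiency.

**2. Telescoping an infinite series.** In this section $h$ need only satisfy (1.1), the $X_r$ need not be centered, and the $\beta_r$ are any numbers with $\sum_r r|\beta_r|<\infty$. The first lemma allows dependence because we shall also apply it to sampling without replacement.

LEMMA 2.1. *Let $\sum_{r\le k}|b_r|\le K$ and $E[|Z_r|^{2p}\mid Z_1,\dots,Z_{r-1}]\le K$ for $r\le k$. Then*

$$
\Big\|h\Big(\sum_{r\le k}b_rZ_r\Big)-h\Big(\sum_{r<k}b_rZ_r\Big)\Big\|\le C|b_k|,
$$

*where $C$ depends only on $K$, $h$ and $p$.*

PROOF. Put $A=\sum_{r<k}b_rZ_r$. By (1.1), the difference is at most $C|b_k|(1+|A|^p)(1+|Z_k|^p)$ in absolute value. Square, condition on $Z_1,\dots,Z_{k-1}$, and use the Minkowski bound $E|A|^{2p}\le K^{2p+1}$. □

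For a square-integrable $f=f(X_1,\dots,X_k)$ and $k\le n$, let $U_nf$ be the average of $f(X_{i_1},\dots,X_{i_k})$ over all $k$-tuples of distinct indices in $\{1,\dots,n\}$. Put

$$
\Pi f(x)=\sum_{r\le k}\big(E[f\mid X_r=x]-Ef\big).
$$

Then $\Pi f$ is centered under $P$, and $\|\Pi f\|\le k\|f\|$.

LEMMA 2.2. *We have $\big\|U_nf-Ef-\frac1n\sum_{j\le n}\Pi f(X_j)\big\|\le k^2\|f\|/n$.*

PROOF. The difference is $U_nf_0$ with $f_0=f-Ef-\sum_{r\le k}(E[f\mid X_r]-Ef)$. We have $E[f_0\mid X_r]=0$ for each $r$, and hence $\|f_0\|\le\|f\|$. Two summands of $U_nf_0$ that share at most one index are therefore uncorrelated, as is seen by conditioning on the shared variable. The proportion of pairs of tuples that share two or more indices is at most $\binom k2\frac{k(k-1)}{n(n-1)}\le k^4/n^2$. Each such pair has covariance at most $\|f\|^2$. □

Now put $S_k=\sum_{r\le k}\beta_rX_r$ and $\Delta_k=h(S_k)-h(S_{k-1})$. By Lemma 2.1 and continuity of $h$,

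$$
\|\Delta_k\|\le C|\beta_k|,\qquad h(S)=h(0)+\sum_{k\ge1}\Delta_k\quad\text{in }L_2. \tag{2.1}
$$

Since $\Delta_k$ is independent of $X_r$ for $k<r$, the $r$th term of $h_*$ is $\sum_{k\ge r}(E[\Delta_k\mid X_r=x]-E\Delta_k)$. The resulting double series converges absolutely in $L_2(P)$ because $\sum_k k\|\Delta_k\|<\infty$. Thus $h_*$ is well defined and equals $\sum_k\Pi\Delta_k$. In particular, for every centered $g\in L_2(P)$,

$$
\int gh_*\,dP=\sum_{k\ge1}E\Big[\Delta_k\sum_{r\le k}g(X_r)\Big]. \tag{2.2}
$$

The $U$-statistic based on the true coefficients and innovations is

$$
\tilde\kappa=E^*\Big[h\Big(\sum_{r\le m}\beta_rX_{I_r}\Big)\Big]=h(0)+\sum_{k\le m}U_n\Delta_k .
$$

Compare it term by term with $\kappa=h(0)+\sum_kE\Delta_k$ and $h_*=\sum_k\Pi\Delta_k$. For $k\le m$ use Lemma 2.2. For $k>m$ use $|E\Delta_k|\le\|\Delta_k\|$ and $\|\frac1n\sum_j\Pi\Delta_k(X_j)\|\le n^{-1/2}k\|\Delta_k\|$. With (2.1) this gives

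$$
n^{1/2}\Big\|\tilde\kappa-\kappa-\frac1n\sum_{j=1}^nh_*(X_j)\Big\|
\le \frac{Cm}{n^{1/2}}\sum_{k\le m}k|\beta_k|+C\sum_{k>m}(n^{1/2}+k)|\beta_k|.
$$

Since $\sum_{k>m}k|\beta_k|\le n^{1/2}\sum_{k>m}|\beta_k|+\sum_{k>n^{1/2}}k|\beta_k|$, the following theorem is proved.

THEOREM 2.1. *If $m^2/n\to0$ and $n^{1/2}\sum_{k>m}|\beta_k|\to0$, then*

$$
\tilde\kappa=\kappa+\frac1n\sum_{j=1}^nh_*(X_j)+o_p(n^{-1/2}).
$$

REMARK 2.1. This contains Theorem 2.1 of SW, which assumes summable coefficients, the same tail condition and $m^4/n\to0$. Indeed, taking $n=k^4$ in those conditions gives $\sum_{r>k}|\beta_r|=o(k^{-2})$, and hence $\sum_rr|\beta_r|<\infty$.

**3. Residuals along a fixed path.** From now on Assumptions C and H hold, $m\to\infty$ and $m^2/n\to0$. We write $\Rightarrow$ for convergence in distribution. Besides the continuous mapping theorem, we use convergence of means under uniform integrability [Billingsley (1968), Theorems 5.1 and 5.4] and two elementary facts. Convex combinations from a uniformly integrable family are uniformly integrable. If $A_n^2$ is uniformly integrable and $B_n$ is bounded in $L_2$, then $A_nB_n$ is uniformly integrable, by the Cauchy–Schwarz inequality.

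Put

$$
\xi_j=\sum_{s\ge1}\dot\gamma_s(\vartheta_0)Y_{j-s},\qquad V_j=\sum_{s\ge0}\rho^s|Y_{j-s}|.
$$

The sequence $(X_j,\xi_j,V_j)$ is stationary and ergodic, and $EV_0^{2p}<\infty$. The vector $\xi_j$ is centered and independent of $X_j$. Apply the ergodic theorem to a countable convergence-determining class of functions of $(X_j,\xi_j)$, and to $V_j^{2p}\mathbf 1[V_j>K]$ for $K=0,1,\dots$. It shows that, for almost every path, all $V_j$ are finite and, with $I_1$ as the only random element,

$$
(X_{I_1},\xi_{I_1})\Rightarrow(X_1^\circ,\xi_1^\circ),\qquad V_{I_1}^{2p}\text{ is uniformly integrable in }n. \tag{3.1}
$$

Here $(X_r^\circ,\xi_r^\circ)$, $r\ge1$, are independent copies of $(X_1,\xi_1)$. When $S$, $\dot S$ or $\Delta_k$ appears in a limit below, it is built from the $X_r^\circ$.

In this section and the next, fix such a path and a sequence $\vartheta_n=\vartheta_0+n^{-1/2}t_n$ with $t_n\to t$. Constants may depend on both. Norms and distributions refer to $I$. We take $n$ large, and all arguments apply equally along a subsequence. Write

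$$
\hat\beta_r=\alpha_r(\vartheta_n),\qquad \hat X_j=X_{n,j}(\vartheta_n),\qquad \eta_j=n^{1/2}(\hat X_j-X_j).
$$

Assumption C gives

$$
|X_j|+|\hat X_j|+|\xi_j|\le CV_j,\qquad |\beta_r|+|\hat\beta_r|+n^{1/2}|\hat\beta_r-\beta_r|\le C\rho^r. \tag{3.2}
$$

LEMMA 3.1. *We have $\|\eta_{I_1}\|\le C$ and, for each fixed $k$,*

$$
(X_{I_r},\eta_{I_r})_{r\le k}\Rightarrow(X_r^\circ,t^\top\xi_r^\circ)_{r\le k}.
$$

PROOF. The numbers $n^{1/2}(\gamma_s(\vartheta_n)-\gamma_s(\vartheta_0))-t^\top\dot\gamma_s(\vartheta_0)$ tend to zero for each $s$ and are bounded by $C\rho^{2s}$. Hence they are bounded by $\varepsilon_n\rho^s$ for some $\varepsilon_n\to0$. The terms of $\sum_{s\ge0}\gamma_s(\vartheta_n)Y_{j-s}$ that are missing from $\hat X_j$ contribute at most $C\sum_{s\ge j}\rho^s|Y_{j-s}|=C\rho^jV_0$. Therefore

$$
|\eta_j-t^\top\xi_j|\le\varepsilon_nV_j+Cn^{1/2}\rho^jV_0 .
$$

Over $j\le n$, the right-hand side has mean tending to zero and bounded mean square. With (3.1) and (3.2), this gives the norm bound and the case $k=1$.

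The claim for general $k$ follows at once for draws with replacement, which are independent. Such draws are distinct with probability at least $1-k^2/n$, and conditionally on this event they have the law of $(I_1,\dots,I_k)$. □

In particular, $(\hat X_{I_r})_{r\le k}\Rightarrow(X_r^\circ)_{r\le k}$. By uniform integrability,

$$
E^*[\eta_{I_1}]\to t^\top E\xi_1^\circ=0,\qquad E^*[\hat X_{I_1}^2]\to\sigma^2. \tag{3.3}
$$

THEOREM 3.1. *Along the fixed path, $n^{1/2}(\hat\kappa(\vartheta_n)-\tilde\kappa)\to\mu^\top t$.*

PROOF. Put $S^*=\sum_{r\le m}\beta_rX_{I_r}$ and

$$
D_n=n^{1/2}(\hat S(\vartheta_n)-S^*)=\sum_{r\le m}\big(n^{1/2}(\hat\beta_r-\beta_r)X_{I_r}+\hat\beta_r\eta_{I_r}\big).
$$

Each $I_r$ is distributed as $I_1$, so the $r$th terms of $S^*$ and $D_n$ have norm at most $C\rho^r$. Thus $\|D_n\|\le C$, and the terms with $r>k$ contribute at most $C\rho^k$ in norm, uniformly in $n$. Apply Lemma 3.1 to the first $k$ terms and let $k\to\infty$ to obtain

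$$
(S^*,D_n)\Rightarrow(S,D),\qquad D=t^\top\dot S+\sum_{r\ge1}\beta_r\,t^\top\xi_r^\circ .
$$

Let $U$ be uniform on $[0,1]$ and independent of $I$, and include it in $E^*$. Absolute continuity of $h$ gives

$$
n^{1/2}(\hat\kappa(\vartheta_n)-\tilde\kappa)=E^*\big[h'(S^*+n^{-1/2}UD_n)\,D_n\big].
$$

Since $h'$ is almost surely continuous at $S$, the integrand converges in distribution to $h'(S)D$.

The argument of $h'$ lies between $S^*$ and $\hat S(\vartheta_n)$, so by (3.2) it is bounded by $C\sum_{r\le m}\rho^rV_{I_r}$. By Jensen's inequality, the square of the factor $h'(\cdot)$ is then at most $C(1+\sum_{r\le m}\rho^rV_{I_r}^{2p})$, which is uniformly integrable by (3.1). As $\|D_n\|\le C$, the integrand is uniformly integrable, and its mean tends to $E[h'(S)D]$. This equals $\mu^\top t$, because the $\xi_r^\circ$ are centered and independent of $S$. □

**4. Estimating the correction for the constraint.** Keep the setting of Section 3, write $\bar X_n=\frac1n\sum_{j\le n}X_j$, and assume that $n^{1/2}\bar X_n$ is bounded along the sequence considered. Put

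$$
\hat S_k=\sum_{r\le k}\hat\beta_r\hat X_{I_r},\qquad \hat\Delta_k=h(\hat S_k)-h(\hat S_{k-1}),\qquad W_k=\sum_{r\le k}\hat X_{I_r}.
$$

Note that $\|W_k\|\le Ck$. Summation by parts splits the numerator of $\hat a(\vartheta_n)$ as

$$
E^*[W_mh(\hat S_m)]=\sum_{k\le m}E^*[W_k\hat\Delta_k]+\sum_{k\le m}E^*[\hat X_{I_k}h(\hat S_{k-1})]. \tag{4.1}
$$

Given $I_1,\dots,I_{k-1}$, the index $I_k$ is uniform on $n-k+1\ge n/2$ values. We use this once for each sum.

First, the conditional mean of $|\hat X_{I_k}|^{2p}$ is at most $2E^*|\hat X_{I_1}|^{2p}\le C$. Lemma 2.1 gives $\|\hat\Delta_k\|\le C\rho^k$. Hence $\|h(\hat S_k)\|\le C$ and $|E^*[W_k\hat\Delta_k]|\le Ck\rho^k$. For fixed $k$, the square $W_k^2$ is uniformly integrable by (3.1) and (3.2), so Lemma 3.1 yields

$$
E^*[W_k\hat\Delta_k]\to E\Big[\Delta_k\sum_{r\le k}X_r^\circ\Big].
$$

By dominated convergence and (2.2) with $g(x)=x$, the first sum in (4.1) tends to $a_*\sigma^2$.

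Second, the conditional mean of $\hat X_{I_k}$ is

$$
\frac{\sum_{j\le n}\hat X_j-W_{k-1}}{n-k+1}=\frac{n\bar X_n+n^{1/2}E^*[\eta_{I_1}]-W_{k-1}}{n-k+1}.
$$

Its norm is at most $C(n^{1/2}+m)/n\le Cn^{-1/2}$. Since $h(\hat S_{k-1})$ depends only on $I_1,\dots,I_{k-1}$ and is bounded in norm, the second sum in (4.1) is $O(mn^{-1/2})=o(1)$.

The denominator of $\hat a(\vartheta_n)$ tends to $\sigma^2$ by (3.3). This establishes the next theorem.

THEOREM 4.1. *Along the fixed path, if $n^{1/2}\bar X_n$ is bounded, then $\hat a(\vartheta_n)\to a_*$.*

**5. Expansion and efficiency for linear processes.** We now let the path be random again.

THEOREM 5.1. *Let Assumptions* C *and* H *hold, and let $\log(n)/m\to0$ and $m^2/n\to0$. Then the expansion* (1.2) *holds for every $n^{1/2}$-consistent estimator $\hat\vartheta$.*

PROOF. Put $t_n=n^{1/2}(\hat\vartheta-\vartheta_0)$ and

$$
R_n=n^{1/2}\big(T_n(\hat\vartheta)-\tilde\kappa+a_*\bar X_n\big)-\mu^\top t_n .
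$$

Theorem 2.1 applies because $n^{1/2}\rho^m\to0$, so it suffices to show $R_n=o_p(1)$. In the notation of Section 3, with $\vartheta_n=\hat\vartheta$,

$$
R_n=\big[n^{1/2}(\hat\kappa(\vartheta_n)-\tilde\kappa)-\mu^\top t_n\big]-(\hat a(\vartheta_n)-a_*)\,n^{1/2}\bar X_n-\hat a(\vartheta_n)E^*[\eta_{I_1}].
$$

Let $B_n$ be the event $|t_n|+n^{1/2}|\bar X_n|\le K$, and fix a path as in Section 3. Every subsequence along which $B_n$ occurs has a further subsequence along which $t_n$ converges. Along the latter, $R_n\to0$ by Theorems 3.1 and 4.1 and (3.3). Since the exceptional null set in (3.1) does not depend on $(t_n)$, we conclude that $R_n\mathbf 1_{B_n}\to0$ almost surely. Both $t_n$ and $n^{1/2}\bar X_n$ are bounded in probability, so the probability that $B_n$ fails is uniformly small for large $K$. □

REMARK 5.1. Theorem 5.1 is slightly stronger than its counterpart in SW. It allows $m=o(n^{1/2})$, and it needs no growing number $l$ of preliminary observations. Also, the last step in the proof of their Theorem 4.2 invokes $q\le p-1$ for the growth exponent of $h'$, whereas the argument above covers the full stated range $q\le p$.

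For efficiency one needs the derivative of the functional, which comes from the same telescoping series. Write $S(\vartheta)=\sum_r\alpha_r(\vartheta)X_r$ and $\kappa(\vartheta,Q)=E_Q[h(S(\vartheta))]$, where the innovations have law $Q$. The next result covers the local model in Theorem 5.2 of SW.

THEOREM 5.2. *Let Assumptions* C *and* H *hold. Let $\vartheta_n=\vartheta_0+n^{-1/2}t$, and let $P_n$ be a probability measure with $P$-density $1+n^{-1/2}g_n$, where each $g_n$ is bounded and $g_n\to g$ in $L_2(P)$. Then*

$$
n^{1/2}\big(\kappa(\vartheta_n,P_n)-\kappa\big)\to\mu^\top t+\int gh_*\,dP .
$$

PROOF. Put $M=\sum_r\rho^r|X_r|$, which is in $L_{2p}$. The partial sums of $S(\vartheta_n)$ are bounded by $CM$, and so is $n^{1/2}(S(\vartheta_n)-S)$. The function $h$ is differentiable wherever $h'$ is continuous. Hence $n^{1/2}(h(S(\vartheta_n))-h(S))$ tends to $h'(S)\,t^\top\dot S$ almost surely, and it is dominated by $C(1+M^p)M$. Thus $n^{1/2}(\kappa(\vartheta_n,P)-\kappa)\to\mu^\top t$.

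Let $\Delta_{n,k}$ be $\Delta_k$ with coefficients $\alpha_r(\vartheta_n)$, and let $L_{n,k}=\prod_{r\le k}(1+n^{-1/2}g_n(X_r))$. Applying (2.1) under $P_n$ and under $P$ gives

$$
n^{1/2}\big(\kappa(\vartheta_n,P_n)-\kappa(\vartheta_n,P)\big)=\sum_{k\ge1}E\big[\Delta_{n,k}\,n^{1/2}(L_{n,k}-1)\big].
$$

For fixed $k$, we have $\Delta_{n,k}\to\Delta_k$ in $L_2$ by domination. Expanding the product shows that $n^{1/2}(L_{n,k}-1)\to\sum_{r\le k}g(X_r)$ in $L_2$. Moreover, for large $n$ and all $k$,

$$
\|\Delta_{n,k}\|\le C\rho^k,\qquad n\|L_{n,k}-1\|^2=n\big((1+\|g_n\|^2/n)^k-1\big)\le Ck\rho^{-k}.
$$

By dominated convergence and (2.2), the series tends to $\int gh_*\,dP$. □

Efficiency now follows in the same framework as in SW. Let $P$ have an absolutely continuous density $f$, and put $\ell=f'/f$. Assume that $J=\int\ell^2dP$ is finite and that $\Sigma=E[\xi_1\xi_1^\top]$ is positive definite. Let $G$ consist of the $g\in L_2(P)$ with $\int g\,dP=\int xg(x)\,P(dx)=0$. Suppose that the model is locally asymptotically normal along perturbations as in Theorem 5.2, with scores

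$$
t^\top\xi_j\ell(X_j)+g(X_j),\qquad (t,g)\in\mathbb R^d\times G.
$$

Schick and Wefelmeyer (2002) give conditions for this, and construct an efficient $\hat\vartheta$ with influence function $(J\Sigma)^{-1}\xi_j\ell(X_j)$.

The canonical gradient of a functional is the score whose covariance with each score equals the derivative of the functional in that direction. By the convolution theorem, an estimator with this influence function is regular and least dispersed; see Bickel, Klaassen, Ritov and Wellner (1998), pages 63–65. For the efficient $\hat\vartheta$, Theorem 5.1 shows that $T_n(\hat\vartheta)$ has influence function

$$
\mu^\top(J\Sigma)^{-1}\xi_j\ell(X_j)+h_*(X_j)-a_*X_j .
$$

This is a score, because $x\mapsto h_*(x)-a_*x$ belongs to $G$. Since $\xi_j$ is centered and independent of $X_j$, its covariance with the score indexed by $(t,g)$ is $\mu^\top t+\int gh_*\,dP$. By Theorem 5.2 it is the canonical gradient, and $T_n(\hat\vartheta)$ is efficient.
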